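\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{coralpha}[thmalpha]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\id}{id}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\KL}{K\L}

\begin{document}
\title[Zero loci of {\KL} functions]{Which sets are zero loci of Kurdyka--\L ojasiewicz functions?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cibotaru and Galaz-Garc\'ia showed that zero loci of Kurdyka--\L ojasiewicz (\KL) functions have mapping cylinder neighborhoods. We determine the dimensions in which the converse holds. In a Riemannian manifold of dimension $n\neq 3,4,5$, a closed set has a mapping cylinder neighborhood if and only if an ambient homeomorphism carries it onto the zero locus of a smooth {\KL} function. This is false for $n=3,4,5$. It follows that every compact Euclidean neighborhood retract occurs as a {\KL} zero locus, and that some wild circles occur in spheres of dimension at least $6$.
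\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Smoothness of a function $f\colon M\to[0,\infty)$ says nothing about its zero locus $Z$, beyond the fact that $Z$ is closed. The picture changes if $f$ is a \emph{Kurdyka--\L ojasiewicz} (\KL) \emph{function}, that is, if near each point of $\partial Z$ one has
\begin{equation}\label{eq:KL}
|\nabla(\Psi\circ f)|\geq 1\quad\text{off } Z
\end{equation}
for some increasing function $\Psi$ with $\Psi(0)=0$. \L ojasiewicz established such an inequality for analytic functions, and Kurdyka \cite{Ku} for functions definable in an o-minimal structure. Both used it to bound the lengths of gradient trajectories, and thereby to retract a neighborhood of $Z$ onto $Z$.

Cibotaru and Galaz-Garc\'ia \cite{CG} proved much more: the zero locus of a {\KL} function that is $C^2$ off $Z$ has a mapping cylinder neighborhood. This neighborhood is \emph{regular}, meaning that it is bounded by a differentiable hypersurface. Their theorem even allows $M$ to be singular along $Z$. Using work of Nicholson \cite{Ni}, they deduced that wild surfaces in $3$-manifolds are never {\KL} zero loci. As far as we know, theirs is the strongest topological restriction on {\KL} zero loci in the literature.

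We ask whether it is the only one, when $M$ is a smooth manifold. The question must be posed up to homeomorphisms of $M$. Indeed, every boundary point of a {\KL} zero locus can be reached from the complement along a path of finite length, and this already fails for a spiraling Jordan curve in the plane. We answer the question in every dimension.

\begin{thmalpha}\label{T:A}
Let $M$ be a Riemannian manifold of dimension $n\neq 3,4,5$. The following assertions about a closed set $Z\subset M$ are equivalent:
\begin{enumerate}
\item $Z$ has a mapping cylinder neighborhood.
\item Some homeomorphism of $M$ carries $Z$ onto the zero locus of a {\KL} function.
\item There are homeomorphisms of $M$, arbitrarily close to the identity, that carry $Z$ onto the zero locus of a global {\KL} function of class $C^\infty$ on all of $M$.
\end{enumerate}
\end{thmalpha}

The set $Z$ need not be compact, triangulable or tame, and it may have interior. The neighborhood in (1) is purely topological, and its frontier need not be a manifold. None of the three exceptions can be removed.

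\begin{thmalpha}\label{T:B}
For each $n\in\{3,4,5\}$ there is a compact subset $Z$ of a smooth $n$-manifold $M$ that has a mapping cylinder neighborhood, but that no homeomorphism of $M$ carries onto the zero locus of a {\KL} function. For $n=3$ one can take $M=\R^3$ and a regular neighborhood bounded by a round sphere.
\end{thmalpha}

The examples in dimensions $4$ and $5$ come from the theorems of Rokhlin, Freedman and Donaldson. The obstruction in dimension $3$ is of another kind: linking numbers force some gradient trajectories to be long, however the set is re-embedded.

Both theorems rest on an exact characterization, in which no homeomorphism appears. It also removes the $C^2$ hypothesis of \cite{CG}. A \emph{rectifiable cylinder structure} is a mapping cylinder structure that is smooth off $Z$ and whose rays have locally uniformly short tails (Definition~\ref{D:cyl}).

\begin{thmalpha}\label{T:C}
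For a closed subset $Z$ of a Riemannian manifold $M$ of any dimension, the following assertions are equivalent:
\begin{enumerate}
\item $Z$ is the zero locus of a {\KL} function that is locally Lipschitz off $Z$.
\item $Z$ has a rectifiable cylinder structure.
\item $Z$ is the zero locus of a global {\KL} function of class $C^\infty$ on $M$.
\end{enumerate}
\end{thmalpha}

Theorem~\ref{T:A} determines the topological types of compact {\KL} zero loci. It also shows that the exclusion of wild submanifolds in \cite{CG} does not persist in high dimensions.

\begin{coralpha}\label{C:D}
\leavevmode
\begin{enumerate}
\item A compact metrizable space is homeomorphic to the zero locus of a smooth {\KL} function on some $\R^n$ if and only if it is finite dimensional and locally contractible.
\item For $n\geq6$ there is a smooth {\KL} function on the round sphere $S^n$ whose zero locus is a wild circle, with non simply connected complement.
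\end{enumerate}
\end{coralpha}

The closest realization results we know concern other classes of functions. Boumal, Criscitiello and Rebjock \cite{BCR} characterized the minimum sets of smooth functions on Euclidean spaces satisfying the much stronger global Polyak--\L ojasiewicz inequality. Up to diffeomorphism, these are the contractible smooth manifolds. Pinto de Moura, Robinson and S\'anchez-Gabites \cite{PRS} realized cellular sets as attractors of gradient flows, with no requirement on the lengths of trajectories.

Length is the main difficulty in Theorem~\ref{T:A}. The rays of a mapping cylinder fill an open set and may all have infinite length, and a single homeomorphism has to shorten all of them. In high dimensions we straighten finitely many ray segments by pushing them across surfaces, and then make the other rays follow them. A generic surface meets each ray a bounded number of times, so the damage done by the pushes is summable. Routing a family of curves along a one-dimensional set is an idea found in Gromov's work \cite{Gr}, and is related to the talwegs of \cite{BDLM}. Spreading a push over many scales is borrowed from Bing's shrinking arguments \cite{Bi}.

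Section~\ref{S:prelim} fixes the terminology, and Section~\ref{S:flows} proves Theorem~\ref{T:C}. The shortening construction occupies Section~\ref{S:short}. Theorem~\ref{T:A} and Corollary~\ref{C:D} are proved in Section~\ref{S:exist}. Section~\ref{S:except} contains the proof of Theorem~\ref{T:B} and the answer to a question on wild spheres raised in \cite{CG}.

\section{Preliminaries}\label{S:prelim}

Throughout, $M$ is a connected smooth Riemannian $n$-manifold without boundary, and $Z\subset M$ is closed, nonempty and different from $M$. Smooth means $C^\infty$. Closeness to the identity is measured by an arbitrary positive continuous function on $M$. For a locally Lipschitz function $f$, we write $\partial f(y)$ for the Clarke subdifferential and $|\nabla_yf|$ for the least norm of its elements, as is usual for nonsmooth {\KL} inequalities \cite{BDLS}.

\begin{definition}
Let $f\colon M\to[0,\infty)$ be continuous, with zero locus $Z$, and locally Lipschitz off $Z$. It is a \emph{{\KL} function} if every $p\in\partial Z$ has a neighborhood $U$ such that
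\[
\Psi'(f(y))\,|\nabla_yf|\geq1\quad\text{for all } y\in U\text{ with }0<f(y)<\rho.
\]
Here $\rho>0$, and $\Psi\colon[0,\rho)\to[0,\infty)$ is continuous, vanishes at $0$, and is $C^1$ with $\Psi'>0$ on $(0,\rho)$. The function is \emph{global} if one triple $(\rho,U,\Psi)$ serves for all $p$.
\end{definition}

For functions that are $C^1$ off $Z$ this is the definition of \cite{CG}. Being a {\KL} function does not depend on the Riemannian metric.

\subsection{Cylinder structures}
A closed neighborhood $\mathcal N$ of $Z$ is a \emph{mapping cylinder neighborhood} if $\mathcal N\setminus\inte Z$ is homeomorphic to the mapping cylinder of a continuous surjection $\partial\mathcal N\to\partial Z$, by a homeomorphism that is the identity on $\partial\mathcal N$ and on $\partial Z$. We will work with parametrizations.

\begin{definition}\label{D:cyl}
A \emph{cylinder structure} for $Z$ is a proper continuous map $e\colon N\times[0,1]\to M$, with $N$ locally compact and metrizable, such that $e^{-1}(Z)=N\times\{0\}$, $e$ is injective on $N\times(0,1]$, and $Z\cup e(N\times[0,1))$ is open. Its \emph{rays} are the paths $e_x=e(x,\cdot)$.

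The structure is \emph{smooth} if $N$ is a smooth $(n-1)$-manifold without boundary and $e$ is a smooth embedding on $N\times(0,1]$. It is \emph{rectifiable} if it is smooth and the length of $e_x|_{[0,t]}$ tends to $0$ as $t\to0$, uniformly for $x$ in compact sets.
\end{definition}

These notions do not depend on the metric. Sliding along the rays deformation retracts $Z\cup e(N\times[0,1])$ onto $Z$, and we denote the retraction by $r$. If $e$ is smooth, this set is a regular mapping cylinder neighborhood.

Conversely, a mapping cylinder neighborhood gives a cylinder structure with $N=\partial\mathcal N$. Only properness needs a comment. Suppose that $e(x_j,t_j)$ converges, while the $x_j$ are distinct and have no accumulation point. After a small perturbation we may assume $t_j>0$. The points $e(x_j,t_j)$ then form an infinite closed discrete set in the quotient topology, a contradiction.

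\subsection{Two elementary lemmas}

\begin{lem}\label{L:interp}
Let $\ell$ be a continuous function on a smooth manifold $N$ and let $u_1>\ell$ be smooth. There is a smooth function $u$ on $N\times(0,1]$ such that $u(\cdot,1)=u_1$, $\partial_tu>0$, and $u(\cdot,t)\to\ell$ uniformly as $t\to0$.
\end{lem}

\begin{proof}
Choose smooth functions $u_1>u_2>\cdots$ converging uniformly to $\ell$. Choose smooth $\beta_k\geq0$ on $(0,1]$, of integral $1$ and supported in $[1/(k+2),2/k]$, with $\sum\beta_k>0$. Put $u=u_1-\sum_k(u_k-u_{k+1})\int_t^1\beta_k$.
\end{proof}

\begin{lem}\label{L:flat}
Let $v\colon M\to[0,\infty)$ be continuous, and smooth where it is positive. There is a smooth function $\sigma$ with $\sigma(0)=0$ and $\sigma'>0$ on $(0,\infty)$ such that $\sigma\circ v$ is smooth on $M$.
\end{lem}

\begin{proof}
Let $\sigma_k$ be smooth, zero on $(-\infty,1/k]$, with $\sigma_k'>0$ on $(1/k,\infty)$. Each $\sigma_k\circ v$ is smooth. If $c_k>0$ decreases fast enough, both $\sigma=\sum c_k\sigma_k$ and $\sum c_k\,\sigma_k\circ v$ converge with all derivatives on compact sets.
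\end{proof}

\section{Gradient-like flows and rectifiable cylinders}\label{S:flows}

The first implication below follows the plan of \cite{CG}, with the gradient replaced by a smooth vector field and with a different choice of cross-section.

\begin{proof}[Proof of Theorem~\ref{T:C}]
The implication $(3)\Rightarrow(1)$ is trivial.

$(1)\Rightarrow(2)$. We may assume that the metric is complete. Take a locally finite family of compact sets $A_\alpha$ whose interiors cover $\partial Z$, such that the {\KL} inequality holds on $A_\alpha\setminus Z$ with a function $\Psi_\alpha$. Let $U=Z\cup\bigcup\inte A_\alpha$. At $y\in U\setminus Z$, the unit vector $v$ opposite to the shortest element of the convex set $\partial f(y)$ satisfies $\langle\xi,v\rangle\leq-|\nabla_yf|$ for all $\xi\in\partial f(y)$. Upper semicontinuity of $\partial f$ and a partition of unity give a smooth field $X$ on $U\setminus Z$ with $|X|\leq1$ and
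\[
\Psi_\alpha'(f(y))\langle\xi,X(y)\rangle\leq-\tfrac12\qquad(y\in A_\alpha\cap U\setminus Z,\ \xi\in\partial f(y)).
\]
Thus $\Psi_\alpha\circ f$ decreases at rate at least $1/2$ along trajectories in $A_\alpha$.

Let $B$ be the set of points $y$ whose trajectory converges, in a finite time $\tau(y)$, to a point $r(y)\in Z$. If the closed ball of radius $2\Psi_\alpha(f(y))$ about $y\notin Z$ lies in $\inte A_\alpha$, the trajectory of $y$ cannot leave it. Hence $y\in B$ and
\[
d(y,r(y))\leq\tau(y)\leq2\Psi_\alpha(f(y)).
\]
This applies to all $y\notin Z$ near a given point of $\partial Z$. By continuous dependence on initial conditions, $B$ and $B\cup Z$ are open, and $\tau$ and $r$ are continuous on $B\cup Z$, where $\tau=0$ and $r=\id$ on $Z$.

For $y\in B\cup Z$ put $c(y)=\min\{1,\frac15d(r(y),M\setminus(B\cup Z))\}$. This function is positive, continuous and constant along trajectories. Every trajectory in $B$ extends backwards until $\tau=4c$, because until then it stays in a compact ball contained in $B\cup Z$, and $f$ increases.

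The function $w_0=\tau-2c$ has derivative $-1$ along $X$. In a flow box it is therefore a uniform limit of smooth functions with derivative $-1$ along $X$. Patch such approximations $w_\beta$ with a partition of unity $\{\zeta_\beta\}$ on $B$, as in \cite{Wi}. The result $w$ satisfies $Xw=-1+\sum(X\zeta_\beta)(w_\beta-w_0)$, so we can achieve $Xw<0$ and $|w-w_0|<c$. Then $N=w^{-1}(0)$ is a smooth hypersurface which meets each trajectory in $B$ once and transversely, at a point where $c<\tau<3c$.

The map $r|_N$ is proper. Indeed, if $y_j\in N$ and $r(y_j)\to z$, a subsequence of $y_j$ converges to a point $y$ with $d(y,z)\leq3c(z)$. Then $y\in B\cup Z$ and $\tau(y)\geq c(z)>0$, so $y\in N$.

Apply Lemma~\ref{L:interp} with $\ell=-\tau|_N$ and $u_1=0$. Let $e(x,t)$ be the point reached from $x$ in time $-u(x,t)$, and let $e(x,0)=r(x)$. This map is continuous, and it is proper because $r|_N$ is proper and the rays have length at most $3$. The set $Z\cup e(N\times[0,1))=Z\cup\{w<0\}$ is open, as it contains $\{\tau<c\}$. Finally, $e_x|_{[0,t]}$ has length at most $\tau(x)+u(x,t)$, which tends to $0$ uniformly.

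$(2)\Rightarrow(3)$. The length $\ell(x)$ of $e_x$ is finite and continuous in $x$. With $u$ as in Lemma~\ref{L:interp}, put
\[
v(e(x,t))=u(x,t)-\int_t^1|e_x'(s)|\,ds\qquad(t>0).
\]
This function is smooth and positive. Its derivative in $t$ exceeds $|e_x'(t)|$, so $|\nabla v|>1$. Since $e$ is proper, $v$ extends continuously by $0$ over $Z$. Interpolate between $v$ and $1$ in the region $1/2\leq t\leq3/4$, and extend by $1$ to the rest of $M$. With $\sigma$ as in Lemma~\ref{L:flat}, the smooth function $f=\sigma\circ v$ satisfies \eqref{eq:KL} on $e(N\times(0,1/2))$, with $\Psi=\sigma^{-1}$.
\end{proof}

\section{Shortening the rays}\label{S:short}

In this section $n\geq5$, and $C$ denotes constants depending only on $n$. Our goal is the following result.

\begin{thm}\label{T:short}
If $n\geq5$ and $Z$ has a smooth cylinder structure, then there is a homeomorphism $h$ of $M$, arbitrarily close to the identity and a diffeomorphism off $Z$, such that $h(Z)$ has a rectifiable cylinder structure.
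\end{thm}

We write $L_G$ for length in a Riemannian metric $G$. A path is \emph{$(G,\eta)$-small} if there is a homotopy $H(t,s)$, $0\leq s\leq1$, from it to a constant path, with free ends, such that $\sup_tL_G(H(t,\cdot))<\eta$. The paths $H(t,\cdot)$ are the \emph{tracks}. Subpaths of small paths are small. A small path may have infinite length.

\begin{lem}\label{L:htpy}
Let $\gamma$ be a $(G,\eta)$-small path.
\begin{enumerate}
\item If $\gamma$ is smooth, $H$ can be chosen smooth, with $|\partial_sH|_G<\eta$.
\item If $\gamma$ misses a smooth closed surface $\Sigma\subset M$, then all paths uniformly close to $\gamma$ are $(G,\eta)$-small by homotopies missing one fixed neighborhood of $\Sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take a fine partition $\{s_j\}$ of $[0,1]$ and approximate the intermediate paths $H(\cdot,s_j)$ by smooth ones. Join consecutive paths by short geodesics, parametrized so as to be stationary near the joints. The new tracks are still shorter than $\eta$. Reparametrize each of them proportionally to $\int(|\partial_sH|_G^2+\epsilon^2)^{1/2}ds$, with $\epsilon$ small.

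(2) Move the final point of $H$ off $\Sigma$, and apply (1) to a close smooth approximation of $\gamma$. Since $2+2<n$, a $C^1$-small perturbation of the resulting homotopy misses $\Sigma$. Very short geodesics connect its final path to a constant, and any path near $\gamma$ to its initial path.
\end{proof}

The \emph{multiplicity} of an intersection of a smooth curve with $\Sigma$ is the order to which the normal coordinates of $\Sigma$ vanish along the curve.

\begin{lem}\label{L:gp}
Let $\Sigma\subset M$ be a smooth closed surface with trivial normal bundle. Consider finitely many smooth families of injective immersed curves in $M$, each parametrized by a manifold. After a $C^\infty$-small perturbation of $\Sigma$, every curve in a family with $q$ parameters meets $\Sigma$ at most $q$ times, counted with multiplicity.
\end{lem}

\begin{proof}
Embed $M$ in some $\R^d$ and write $\Sigma=\{z=0\}$, where $z$ is the projection of a tubular neighborhood to $\R^{n-2}$. Let $\mathcal P$ be the space of polynomial maps $\R^d\to\R^{n-2}$ of degree at most a fixed large number. Fix a family and positive integers $m_1,\dots,m_j$ with sum $q+1$.

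Let $\gamma$ be a curve of the family, and let $t_1,\dots,t_j$ be distinct times at which it lies in the tube. The requirement that $(z+\Pi)\circ\gamma$ vanish to order at least $m_i$ at each $t_i$ imposes $(q+1)(n-2)$ affine conditions on $\Pi\in\mathcal P$. They are independent, by Hermite interpolation in a linear function that separates the points $\gamma(t_i)$ and is nonzero on the vectors $\gamma'(t_i)$. The data $(\gamma,t_1,\dots,t_j)$ depend on at most $2q+1<(q+1)(n-2)$ parameters. So the solutions $(\gamma,t_1,\dots,t_j,\Pi)$ form a manifold of dimension less than $\dim\mathcal P$, whose projection to $\mathcal P$ is a null set. Choose a small $\Pi$ outside these finitely many null sets and replace $\Sigma$ by $\{z+\Pi=0\}$.
\end{proof}

Fix complete metrics on $M$ and $N$, the former denoted by $g$, and let $e$ be a smooth cylinder structure. Put $P=12n+2$. For $K\subset N$ compact, call $(K,b)$ \emph{$(G,\eta)$-admissible} if, for every $x\in K$, the path $e_x|_{[0,b]}$ is a concatenation of at most $P$ paths that are $(G,\eta)$-small. The next proposition trades this information for a true length bound on $[a,b]$, and reproduces it on $[0,a]$ at half the scale.

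\begin{prop}\label{P:step}
Let $g'$ be a Riemannian metric on $M$ and put $G=g+g'$. Let $K,K'\subset N$ be compact, let $0<b\leq1/2$, and suppose that $(K,b)$ is $(G,\eta)$-admissible. For every sufficiently small $a>0$ there are compactly supported diffeomorphisms $\phi$ of $M$ and $\psi$ of $N\times(a,b)$ such that, with $g''=\phi^*g'$:
\begin{enumerate}
\item $\phi$ moves points by less than $\eta$ and is supported within $3\eta$ of $e(K\times[0,b])$, both in the metric $G$;
\item $\psi$ preserves $t$ and moves points by less than $a$;
\item $L_{g''}(e_x|_J)\leq L_{g'}(e_x|_J)+C\eta$ for $x\in K$ and all intervals $J\subset[b,1/2]$;
\item $(K',a)$ is $(g+g'',\eta/2)$-admissible;
\item $L_{g''}((e\circ\psi)_x|_{[a,b]})\leq C\eta$ for $x\in K$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $a<b$ be so small that the \emph{tails} $e_x|_{[0,a]}$, $x\in K'$, are $(G,\eta/2)$-small. This holds as soon as they lie in small geodesic balls. For $\rho>0$, a \emph{horizontal segment} is a curve
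\begin{equation}\label{eq:hor}
s\mapsto e(\exp_x(sv),t),\qquad 0\leq s\leq2\rho,\quad |v|=1,\quad d(x,K)\leq\rho,\quad t\in[a,b].
\end{equation}
Choose $\rho<a/2$ so small that horizontal segments have $g'$-length less than $\eta$, and that $\exp_x$ is a $2$-bi-Lipschitz chart on the ball of radius $10\rho$ whenever $d(x,K)\leq1$. Let $x_1,\dots,x_m$ be a maximal $\rho$-separated subset of $K$, and put $\theta=\rho/(10m)$.

\smallskip
\emph{Step 1: a surface along which to push.} Let $I=[a/2,b']$, with $b'$ slightly larger than $b$. Each $e_{x_i}|_I$ consists of at most $P+1$ smooth $(G,\eta)$-small pieces. For each piece take $H$ as in Lemma~\ref{L:htpy}(1) and replace it by $H(t,\omega(t)s)$. Here $\omega$ vanishes near the ends of the piece, and equals $1$ except on two very short end intervals, where it is monotone. The curve $H(t,\omega(t))$ is constant outside these intervals, and its $G$-length is less than $2\eta$ if they are short enough. The pieces fit together to smooth maps $H_i\colon I\times[0,1]\to M$ with $H_i(\cdot,0)=e_{x_i}|_I$ and
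\begin{equation}\label{eq:Hi}
|\partial_sH_i|_G<\eta,\qquad L_G(H_i(\cdot,1))<2(P+1)\eta.
\end{equation}

Place each rectangle in its own $2$-sphere and extend $H_i$ to a smooth null-homotopic map of that sphere. Extend $\partial_s$ to a vector field $Y$ on the spheres, supported very near the rectangles, with $|dH_i(Y)|_G<\eta$. Since $n\geq5$, a $C^\infty$-small perturbation embeds the disjoint union of the spheres as a surface $\Sigma$. Its normal bundle is stably trivial and of rank at least $3$, hence trivial.

Apply Lemma~\ref{L:gp} to two families. The first consists of the rays on $(0,1)$ and has $n-1$ parameters. The second is a slight open enlargement of \eqref{eq:hor} and has $2n-2$ parameters. In particular, allowing for $t=0$,
\begin{equation}\label{eq:n}
\text{each tail meets $\Sigma$ for at most $n$ values of $t$.}
\end{equation}
If the perturbations are small enough, then \eqref{eq:Hi} and $|Y|_G<\eta$ persist, and the support of $Y$ lies within $2\eta$ of $e(K\times[0,b])$. Moreover, the bottom edge of the $i$th rectangle contains a \emph{core}
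\[
c_i(t)=e(x_i(t),t),\quad t\in[a,b],\qquad\text{with } d(x_i(t),x_i)<\rho/10,\quad|x_i'(t)|<\theta/3.
\]
The flow $\Phi_s$ of $Y$ on $\Sigma$ takes bottom edges to top edges at time $1$.

\smallskip
\emph{Step 2: the push.} Take coordinates $(y,z)\in\Sigma\times\R^{n-2}$, $|z|\leq1$, on a closed tube so thin that $|(Y,0)|_G<\eta$ on it. Let $\lambda=|z|$ on the tube and $\lambda=1$ elsewhere. Let $\delta_0>0$ be small, and let $\chi\colon[0,1]\to[0,1]$ be smooth and nonincreasing, equal to $1$ near $0$ and supported in $[0,\delta_0)$. Define
\[
\phi(y,z)=(\Phi_{\chi(|z|)}(y),z),
\]
and extend by the identity. Then (1) holds for small $\delta_0$, and \eqref{eq:Hi} gives
\begin{equation}\label{eq:core}
L_{g''}(c_i)\leq C\eta.
\end{equation}
Differentiating $\phi$, we find that tangent vectors $v$ to the tube satisfy
\begin{equation}\label{eq:dphi}
|v|_{g+g''}\leq A\|v\|+\eta\,|d(\chi\circ\lambda)(v)|.
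\end{equation}
Here $\|\cdot\|$ is a fixed product metric. The constant $A$ may be large, but it does not depend on $\delta_0$ or $\chi$.

Let $\gamma$ be a horizontal segment, or a curve $e_x|_{[b,1/2]}$ with $x\in K$. It meets $\Sigma$ at most $2n$ times, and at each such time some derivative of $|z\circ\gamma|^2$ of order at most $4n$ is nonzero. Surround these times by closed intervals on which that derivative does not vanish, and on which $\gamma$ has total $\|\cdot\|$-length less than $\eta/A$. The same intervals serve for all nearby curves of the family, and outside them $\lambda$ has a positive lower bound on these curves. By Rolle's theorem, each interval splits into at most $4n$ parts on which $\lambda\circ\gamma$ is monotone. So $\chi\circ\lambda\circ\gamma$ has total variation at most $8n^2$ once $\delta_0$ is below that bound. By compactness of the two families and \eqref{eq:dphi}, for all small $\delta_0$ and every $\chi$ we obtain
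\begin{equation}\label{eq:stable}
L_{g''}(\gamma|_J)\leq L_{g'}(\gamma|_J)+(8n^2+1)\eta
\end{equation}
for all these curves $\gamma$ and all subintervals $J$. This proves (3). It also shows that horizontal segments have $g''$-length at most $C\eta$.

\smallskip
\emph{Step 3: the choice of $\chi$.} The subpaths of tails form a compact family. We draw three consequences.
\begin{itemize}
\item[(a)] The subpaths lying in $\{\lambda\leq\delta\}$ have diameters tending uniformly to $0$ as $\delta\to0$. Otherwise a limit tail would spend an interval of time in $\Sigma$, contrary to \eqref{eq:n}.
\item[(b)] Given $\delta>0$, for all small $\delta'>0$ no tail has $2n+1$ nonoverlapping subpaths with one end in $\{\lambda=\delta\}$ and the other in $\{\lambda=\delta'\}$. Otherwise a limit tail would have $2n+1$ nondegenerate, nonoverlapping subpaths with an end on $\Sigma$, again contrary to \eqref{eq:n}.
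\item[(c)] Given $\delta>0$, for all small $\delta'>0$ the subpaths lying in $\{\lambda\geq\delta\}$ are $(G,\eta/2)$-small by homotopies in $\{\lambda>\delta'\}$. This follows from Lemma~\ref{L:htpy}(2).
\end{itemize}
Choose $\delta_0>\delta_1>\dots>\delta_6>\delta_7=0$ so that (b) holds for $(\delta_{j-1},\delta_j)$, $1\leq j\leq6$, and (c) holds for $(\delta_1,\delta_2)$. Choose $\chi$ with $\chi(\delta_j)=(j-2)/5$ for $2\leq j\leq6$.

Cut a tail at the first time $\lambda$ takes a value in $\{\delta_0,\dots,\delta_6\}$. Cut it again whenever $\lambda$ takes a value in this set different from its value at the previous cut. By (b) there are at most $12n+2=P$ pieces. Each lies in $\{\lambda\geq\delta_1\}$ or in one of the sets
\[
Q_j=\{\delta_{j+1}\leq\lambda\leq\delta_{j-1}\},\qquad1\leq j\leq6.
\]
A piece of the first kind is $(g+g'',\eta/2)$-small by (c), because $\phi=\id$ on $\{\lambda>\delta_2\}$.

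To contract a piece in $Q_j$, first contract its $y$-coordinate along short geodesics of $\Sigma$, using (a). If $j=6$, then move $z$ radially to $0$. If $j<6$, move $z$ radially to the sphere $|z|=\delta_j$ and contract it within that sphere. This can be done with tracks of length at most $4\delta_j$, since the sphere has dimension $n-3\geq2$ and so a slight perturbation of the path misses a point. In both cases the tracks have $\|\cdot\|$-length $o(1)$ as $\delta_0\to0$, and $\chi\circ\lambda$ has variation at most $2/5$ along them. By \eqref{eq:dphi}, their $(g+g'')$-lengths are at most $2\eta/5+o(1)$. This proves (4), provided $\delta_0$ was chosen small enough. From now on $\phi$ is fixed.

\smallskip
\emph{Step 4: making the rays follow the cores.} We use Voronoi cells whose walls are slightly tilted with respect to the rays. On $N\times[a,b]$ put
\[
f_0=2\rho,\qquad f_i(x,t)=d(x,x_i(t))+i\theta t\quad(1\leq i\leq m).
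\]
For $i\geq1$ let $\mathcal F_i$ consist of the functions $a-t$, $t-b$ and $f_i-f_j$, where $0\leq j\leq m$ and $j\neq i$. The open sets
\[
B_i=\{F<0\text{ for all }F\in\mathcal F_i\}
\]
are pairwise disjoint, and $d(x,x_i(t))<2\rho$ on $B_i$. Each $F\in\mathcal F_i$ has the following properties.
\begin{itemize}
\item[(i)] It is monotone in $t$, with slope at least $\theta/3$ in absolute value.
\item[(ii)] For fixed $t$, it is nondecreasing along minimizing geodesics issuing from $x_i(t)$, by the triangle inequality.
\item[(iii)] It is smooth near the compact set $\overline{B_i}\cap\{F\geq-\rho/10\}$. Indeed, distinct centers $x_j(t)$ are at least $4\rho/5$ apart, so on this set the distances occurring in $F$ lie between $\rho/4$ and $3\rho$.
\end{itemize}

Let $\xi$ be a smooth function vanishing on $(-\infty,-1]$, with $\xi(0)=2$ and $\xi''\geq\xi'\geq0$. For instance, take $\xi'(s)$ proportional to $\exp(s-\frac1{s+1})$ for $s>-1$. Let $\beta$ be smooth and nondecreasing, with $\beta(0)=0$ and $\beta=1$ on $[1,\infty)$. For $0<\kappa<\rho/10$ define, on $B_i$,
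\begin{gather*}
w_i=\sum_{F\in\mathcal F_i}\xi(F/\kappa),\qquad\nu_i=\kappa+(1-\kappa)\beta(w_i),\\
\psi(x,t)=\Big(\exp_{x_i(t)}\big(\nu_i(x,t)\exp_{x_i(t)}^{-1}x\big),\,t\Big).
\end{gather*}
By (iii), $\nu_i$ is smooth, and it equals $1$ outside a compact subset of $B_i$. By (ii), the slices of $B_i$ are star-shaped about $x_i(t)$ and $\nu_i>0$ is nondecreasing along their radii. Hence $\psi$ is a compactly supported diffeomorphism of each $B_i$. Extended by the identity, it satisfies (2).

Fix $x\in K$. Then $\min_{i\geq1}f_i(x,t)<f_0$ for all $t$. By (i), the line $\{x\}\times[a,b]$ is covered by the $B_i$ up to finitely many points, and it meets each $B_i$ in an interval $J$. If $J\neq\emptyset$ then $d(x,x_i)<3\rho$, which holds for at most $C$ indices. It remains to bound the length over one such $J$. In what follows, $O(\kappa)$ is uniform in $x$.

By (i) and (iii), $w_i$ is convex on $J$ for small $\kappa$, because wherever $F>-\kappa$ we have
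\[
\partial_t^2\,\xi(F/\kappa)\geq\xi'(F/\kappa)\left(\frac{(\partial_tF)^2}{\kappa^2}-\frac{|\partial_t^2F|}{\kappa}\right)\geq0.
\]
By (i), $w_i$ vanishes except within $O(\kappa)$ of the ends of $J$. So $J$ consists of a possibly empty interval on which $\nu_i=\kappa$, and two intervals of length $O(\kappa)$ on which $\nu_i$ is monotone.

Our curve is $t\mapsto\gamma(t,\nu_i(x,t))$, where
\[
\gamma(t,\nu)=e\big(\exp_{x_i(t)}(\nu\exp_{x_i(t)}^{-1}x),t\big)
\]
is smooth in $(x,t,\nu)$ and independent of $\kappa$. On the first interval the curve is $O(\kappa)$-close to the core $c_i=\gamma(\cdot,0)$ in the $C^1$ sense. On each of the other two, $\int|\partial_t\gamma|_{g''}\,dt=O(\kappa)$. There, by monotonicity, $\int|\partial_\nu\gamma|_{g''}\,|d\nu_i|$ exceeds the $g''$-length of a horizontal segment by at most $O(\kappa)$. By \eqref{eq:core} and \eqref{eq:stable}, the length over $J$ is at most $C\eta+O(\kappa)$. Taking $\kappa$ small proves (5).
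\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:short}]
Choose the complete metric $g$ so large that any map moving points by less than $1$ is as close to the identity as required. Put $\eta_k=2^{-k-2}$. Exhaust $N$ by compact sets $K_k\subset\inte K_{k+1}$.

We construct diffeomorphisms $h_k$ of $M$, smooth cylinder structures $e^k$ for $Z$, and numbers $b_k\searrow0$ with two properties. First, $(K_k,b_k)$ is $(g+h_k^*g,\eta_k)$-admissible for $e^k$. Second, $e^k(K_k\times[0,b_k])$ lies within $\eta_k$ of $Z$. Start with $h_0=\id$, $e^0=e$ and $b_0$ small. At stage $k$, apply Proposition~\ref{P:step} to $e^k$, with $g'=h_k^*g$, $K=K_k$, $K'=K_{k+1}$, $b=b_k$ and a small $a=b_{k+1}<b_k/2$. With the resulting maps put
\[
h_{k+1}=h_k\circ\phi_k,\qquad e^{k+1}=e^k\circ\psi_k.
\]
Since $\psi_k$ does not affect $N\times[0,b_{k+1}]$, item (4) allows the induction to continue.

By (1), $\phi_k$ moves points by less than $\eta_k$ in both $h_k^*g$ and $g$. Therefore
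\[
d(h_{k+1},h_k)\leq\eta_k\qquad\text{and}\qquad d(h_{k+1}^{-1},h_k^{-1})\leq\eta_k.
\]
So $h_k$ converges uniformly to a homeomorphism $h$, which moves points by less than $1$. The support of $\phi_k$ lies within $4\eta_k$ of $Z$. Hence, near each point of $M\setminus Z$, we have $h=h_k$ for all large $k$.

The $\psi_k$ have disjoint supports. By (2) they combine to a level-preserving homeomorphism $\psi$ of $N\times[0,1]$ which is a diffeomorphism for $t>0$. Thus $\tilde e=h\circ e\circ\psi$ is a smooth cylinder structure for $h(Z)$.

For $x\in K_j$ and $k\geq j$, let $\ell_k$ be the $g$-length of $h_k\circ e^k_x$ on $[b_k,b_j]$. Then $\ell_j=0$, and (3) and (5) give $\ell_{k+1}\leq\ell_k+2C\eta_k$. Hence $\ell_k\leq4C\eta_j$. On a compact subinterval of $(0,b_j]$ we have $\tilde e_x=h_k\circ e_x^k$ for large $k$. It follows that $L_g(\tilde e_x|_{[0,b_j]})\leq4C\eta_j$ for all $x\in K_j$, so $\tilde e$ is rectifiable.
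\end{proof}

\section{Existence of {\KL} functions}\label{S:exist}

\subsection{High dimensions}
Here it remains to pass from topological to smooth cylinder structures. We use two classical results.

The first is Quinn's End Theorem \cite[Theorem 1.4]{Qu}. Let $F$ be a locally compact, locally $1$-connected metric space and $W$ a manifold of dimension at least $6$. Let $p\colon W\to F$ be a map that is proper on $\partial W$ and whose end is onto, $0$-LC, $1$-LC and tame. Then $p$ extends to a proper map $\bar p$ on a manifold $\overline W\supset W$ with $\overline W\setminus W\subset\partial\overline W$.

The second combines the Product Structure Theorem with Concordance Implies Isotopy \cite[Essay I, Theorems 5.1 and 4.1]{KS}. Let $N$ be a topological manifold without boundary, of dimension at least $5$, and let $\Theta$ be a smooth structure on $N\times\R$. Then $N$ has a smooth structure for which there are diffeomorphisms $N\times\R\to(N\times\R)_\Theta$ arbitrarily close to the identity.

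\begin{prop}\label{P:smooth}
If $n\geq6$ and $Z$ has a cylinder structure, then it has a smooth one.
\end{prop}

\begin{proof}
Let $e\colon F\times[0,1]\to M$ be a cylinder structure. It identifies $F\times(0,1)$ with an open subset of $M$, so $F$ is locally contractible. A regular sublevel set of a smooth approximation of $t$ is a manifold $W$, closed in $F\times(0,1)$, with
\[
F\times(0,1/4]\subset W\subset F\times(0,3/4].
\]
The projection $p\colon W\to F$ is proper on $\partial W$. Its end is that of the product $F\times(0,1/4]\to F$, so it satisfies Quinn's hypotheses.

Put $N=\overline W\setminus W$. The sets $\partial W$ and $W\cap\{t\geq\epsilon\}$ are proper over $F$, hence closed in $\overline W$. It follows that $N$ is a union of components of $\partial\overline W$, and that $t$ extends continuously by $0$ over $N$. Restrict the proper map $e\circ(\bar p,t)\colon\overline W\to M$ to a closed collar of $N$. This gives a cylinder structure $e'$ whose base $N$ is a topological $(n-1)$-manifold.

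Let $\Theta$ be the smooth structure that $e'$ induces on $N\times(0,1)$. Choose a smoothing of $N$ and a diffeomorphism $\vartheta$ onto $(N\times(0,1))_\Theta$ that moves each $(x,t)$ by less than $t/2$, for some proper metric on $N$. It extends by the identity over $N\times\{0\}$, and $(x,t)\mapsto e'(\vartheta(x,t/2))$ is a smooth cylinder structure.
\end{proof}

\subsection{Surfaces}
In dimension $2$, general position is replaced by Tutte's embedding theorem, in the form due to Floater \cite{Fl}. Suppose that a simplexwise linear map from a triangulated disc to $\R^2$ takes the boundary homeomorphically onto a strictly convex polygon. If it sends each interior vertex to a convex combination, with positive weights, of the images of its neighbors, then it is a homeomorphism onto the enclosed region.

We also need three facts about a conformal map $\varphi$ of the unit disc $\D$ onto a bounded plane domain $\Omega$. The \emph{inner distance} in a set is the infimum of the lengths of paths in that set.
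\begin{itemize}
\item[(R1)] The image of a hyperbolic geodesic segment has length at most a universal constant times the inner distance in $\Omega$ between its ends. This is the Gehring--Hayman theorem \cite[Theorem 4.20]{Po}.
\item[(R2)] Let $u\colon\overline\D\to\overline\Omega$ be continuous, a homeomorphism from $\D$ to $\Omega$, and constant on no boundary arc. Then $\varphi$ extends continuously to $\overline\D$, and $\varphi^{-1}\circ u$ extends to a homeomorphism of $\overline\D$. The first claim is Carath\'eodory's theorem \cite[Theorem 2.1]{Po}. The second holds because the cluster sets of $\varphi^{-1}\circ u$ and of its inverse are connected, while $\varphi$ and $u$ have totally disconnected fibers.
\item[(R3)] If, in addition, $u|_{\partial\D}$ is rectifiable, then the images of hyperbolic geodesic segments of Euclidean diameter at most $\delta$ have lengths tending uniformly to $0$ with $\delta$. Indeed, $\varphi'$ lies in the Hardy space $H^1$, so one can approximate it there by polynomials and apply the Fej\'er--Riesz inequality to the error \cite[Chapter 3]{Du}.
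\end{itemize}

\begin{prop}\label{P:two}
If $n=2$ and $Z$ has a cylinder structure, then $h(Z)$ has a rectifiable cylinder structure for some homeomorphism $h$ arbitrarily close to the identity.
\end{prop}

\begin{proof}
Take the metric to be complete. Since $N\times(0,1)$ is a surface, $N$ is a $1$-manifold \cite{Yo}. A component of $N$ on which $e(\cdot,0)$ is constant is a circle around an isolated point of $Z$. Such points form a closed discrete set. We discard them, and at the end give their images round discs as neighborhoods. Collapsing the remaining maximal intervals of $N\times\{0\}$ on which $e$ is constant does not change the topological type of $N\times[0,1]$. So we may assume that $e(\cdot,0)$ is constant on no interval.

\smallskip
\emph{Step 1: graphs adapted to the rays.} For continuous $a\colon N\to(0,1)$, consider the surface with boundary $U_a=Z\cup\{e(x,t):t\leq a(x)\}$. An \emph{$a$-graph} is a locally finite graph made of $\partial U_a$, ray segments $e_x([0,a(x)])$ and arcs in $Z$. We require it to be connected in each component of $U_a$. We also require its \emph{faces}, the components of its complement in $U_a$, to be relatively compact open discs.

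We claim that, for small $a'$, there are $a'$-graphs with faces as small as we like and ray segments as dense as we like. They can be chosen to contain $\Gamma\cap U_{a'}$, for a given $a$-graph $\Gamma$.

Take $a'$ so small that $r$ is close to the identity on $U_{a'}$, and triangulate $U_{a'}$ finely. Begin with the graph formed by $\Gamma\cap U_{a'}$, $\partial U_{a'}$, the ray segments from the boundary vertices, and the points $r(v)$ for all vertices $v$. Treat the interior edges $vw$ in turn. The set $r(vw)$ contains an arc $\omega$, possibly degenerate, from $r(v)$ to $r(w)$. Let $O$ be a small open neighborhood of $\omega$. Only finitely many components of the part of the current graph in $O$ meet $\omega$. So we can connect $r(v)$ to $r(w)$ within $O$ by adding finitely many subarcs of $\omega$, each meeting the current graph only at its ends.

The final graph $\Gamma'$ is connected in each component of $U_{a'}$. By construction, there is a map of the $1$-skeleton into $\Gamma'$ that is close to the inclusion and equal to it on $\partial U_{a'}$. Extend it over the triangles, with small images in $M$. The extension has degree $1$ modulo $2$ over $\inte U_{a'}$. The degree of each triangle is constant on each face of $\Gamma'$, so each face lies in the image of a single triangle. Thus the faces are small. They are discs, being planar complementary components of a connected graph. This proves the claim.

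\smallskip
\emph{Step 2: redrawing the graphs.} We construct $a_k$-graphs $\Gamma_k$, with $a_k\searrow0$ and $\Gamma_{k+1}\supset\Gamma_k\cap U_{a_{k+1}}$, together with homeomorphisms $h_k$. The edges of $h_k(\Gamma_k)$ will be rectifiable. For $k\geq1$, each face $E$ of $\Gamma_k$ will have diameter less than $2^{-k}$, and $h_k(E)$ will have inner diameter less than $2^{-k}$. The rays of $\Gamma_k$ will cut $N$ into compact intervals $I$ whose sizes tend to $0$. We call the sets
\[
\{e(x,t):x\in I,\ a_{k+1}(x)\leq t\leq a_k(x)\}
\]
the \emph{boxes of generation $k$}.

Start with a fine graph $\Gamma_0$ and a homeomorphism $h_0$, close to the identity, that makes it piecewise smooth. We may assume that the image of each closed face lies in a $2$-bi-Lipschitz isothermal chart, so that (R1)--(R3) apply.

Given $\Gamma_k$, $h_k$ and a face $E$, let $c\colon\overline\D\to h_k(\overline E)$ be the Riemann map, precomposed with the homeomorphism of $\overline\D$ that takes chords to hyperbolic geodesics. By (R1), for $k\geq1$ the map $c$ takes straight segments to paths of length at most $C2^{-k}$, with $C$ universal. By (R3) there is $\delta\in(0,1)$, depending on $E$, such that segments shorter than $4\delta$ go to paths shorter than $2^{-k-4}$. Choose $\Gamma_{k+1}$ so fine that, for every $E$, its faces in $E$ correspond to subsets of $\D$ of diameter less than $\delta$. This is possible because $c$ has totally disconnected fibers.

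These faces and the boxes of generation $k$ give a finite cell decomposition of $\overline\D$. Its second barycentric subdivision is a triangulation. Put $l_{vw}=\delta$ if the edge $vw$ lies in the closure of one of the new faces, and $l_{vw}=2$ otherwise. Keep the boundary vertices fixed, and move the others in $\R^2$ so as to minimize
\[
\sum_{vw}\left(\frac{|v-w|^2+\delta^2}{l_{vw}^2}\right)^p.
\]
In the original position every term is at most $2^p$. So, for large $p$, the minimizer has $|v-w|<2\delta$ whenever $l_{vw}=\delta$. The critical point equations express each interior vertex as a convex combination of its neighbors, with positive weights. Hence we obtain a straight triangulation of the inscribed polygon.

Adding the circular segments to the adjacent triangles gives a triangulation of $\overline\D$ by convex sets. Some homeomorphism of $\overline\D$, fixing $\partial\D$, takes the old triangulation to the new one. Transport these homeomorphisms by the maps $c$, and compose with $h_k$ to define $h_{k+1}$. Every point of a redrawn cell is joined to its center by two segments, each contained in a triangle and, apart from the initial point, in the open cell. So the images of the new faces have inner diameter less than $2^{-k-1}$. For $k\geq1$, the images of the boxes of generation $k$ have inner diameter at most $C2^{-k}$.

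For $j\geq k$, the map $h_j$ agrees with $h_k$ outside the faces $E$ of $\Gamma_k$, and $h_j(E)=h_k(E)$. Hence $h_k$ and $h_k^{-1}$ converge uniformly. The limit $h$ is a homeomorphism close to the identity.

\smallskip
\emph{Step 3: the cylinder structure.} Let $x_0\in N$. Consider the points $e(x,t)$ with $0<t\leq a_k(x)$ and with $x$ in one of the intervals of generation $k$ containing $x_0$. Each of them is linked to a box of generation $k$ by a chain of boxes, with at most one box from each later generation. So the image of this set under $h$ has inner diameter at most $C2^{-k}$. Thus $(x_0,0)$ has arbitrarily small neighborhoods whose parts in $\{t>0\}$ have images of arbitrarily small inner diameter under $h\circ e$.

Pull back the conformal structure of $M$ to $N\times(0,1)$ by $h\circ e$. By (R2), applied to small rectangles, and by Schwarz reflection, Riemann maps provide boundary charts that make $N\times[0,1)$ a bordered Riemann surface. Composing $h\circ e$ with a closed smooth collar of the border gives a smooth cylinder structure for $h(Z)$.

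In a boundary chart, the collar lines form a smooth family of curves transverse to $\partial\D$. By Koebe's distortion theorem, the images of their tails have lengths comparable to those of the corresponding radial tails, locally uniformly. By (R1) and the estimate on inner diameters, these lengths tend to $0$ locally uniformly.
\end{proof}

\subsection{Proofs of the realization results}

\begin{proof}[Proof of Theorem~\ref{T:A}]
The implication $(3)\Rightarrow(2)$ is trivial, and $(2)\Rightarrow(1)$ follows from Theorem~\ref{T:C}. Assume (1). By Theorem~\ref{T:C}, it suffices to find $h$ close to the identity such that $h(Z)$ has a rectifiable cylinder structure. For $n\geq6$, use Proposition~\ref{P:smooth} and Theorem~\ref{T:short}. For $n=2$, use Proposition~\ref{P:two}. For $n=1$, the base $N$ is discrete and the rays are compact intervals, so it is enough to parametrize them with constant speed.
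\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:D}]
(1) A {\KL} zero locus in $\R^n$ is a neighborhood retract, hence finite dimensional and locally contractible. Conversely, a compact metrizable space with these properties is an absolute neighborhood retract and embeds in some $\R^m$, $m\geq3$. By general position, its complement in $\R^{m+3}$ is locally $1$-connected at each of its points. It therefore has a mapping cylinder neighborhood there \cite[Theorem 3.1.1]{Qu}, and Theorem~\ref{T:A} applies.

(2) Let $H$ be a homology $(n-2)$-sphere with $\pi_1(H)\neq1$. By the Double Suspension Theorem of Cannon and Edwards \cite{Ca}, the join $S^1*H$ is homeomorphic to $S^n$. The join lines give $S^1$ a mapping cylinder neighborhood, and its complement is homotopy equivalent to $H$. Apply Theorem~\ref{T:A}.
\end{proof}

\section{The exceptional dimensions}\label{S:except}

We now prove Theorem~\ref{T:B}. By Theorem~\ref{T:C}, we need sets $Z$ with a mapping cylinder neighborhood such that no $h(Z)$ has a rectifiable cylinder structure.

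\subsection{Dimension three}
The example is a ball with a sequence of thin dents, arranged in chains like those of Antoine's necklace.

Let $Z_0\subset\R^3$ be the closed unit ball, and let $J\subset\partial Z_0$ be a geodesic arc with ends $p\neq q$. For each $k\geq1$, place a chain of $n_k$ very small disjoint circles along $(1-2^{-k})J$, from one end to the other, so that consecutive circles have linking number $\pm1$. Join each circle to $\partial Z_0\setminus J$ by an arc of diameter $O(2^{-k})$, keeping all the resulting graphs disjoint. Thicken them to relatively open regular neighborhoods $T_{k,l}\subset Z_0$, $1\leq l\leq n_k$, with disjoint closures and diameters $O(2^{-k})$. Each $T_{k,l}$ meets $\partial Z_0$ in an open disc $D_{k,l}$, and $H_1(T_{k,l})=\mathbb Z$.

In $T_{k,l}$ choose an embedded tube $[-1,1]\times\overline\D$ that meets $\partial Z_0$ exactly in its end discs. We require that its core, closed up in $D_{k,l}$, represent $m_k=kn_k$ times a generator of $H_1(T_{k,l})$. The set $\{(s,w):|w|<|s|/2\}$ in the tube consists of two \emph{horns}, whose closures touch at the \emph{tip} $(0,0)$. Let $Z$ be $Z_0$ with all horns removed. It is compact, and $V_{k,l}=T_{k,l}\cap Z$ is a deformation retract of $T_{k,l}$.

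Let $E=\R^3\setminus\inte Z_0$. A closed horn is a ball meeting $E$ in a disc. So there is a homeomorphism from $E$ onto its union with this horn, equal to the identity outside a small half-ball around the disc. Choose these half-balls disjoint, inside $\{|x|<2\}$, with bases in the discs $D_{k,l}$ and with diameters tending to $0$. The homeomorphisms then combine to a continuous map $\pi\colon E\to\R^3$. It sends $\partial E$ into $Z$, and $\inte E$ homeomorphically onto $\R^3\setminus Z$. Hence $(x,t)\mapsto\pi((1+t)x)$, $x\in S^2$, is a cylinder structure, and the ball of radius $2$ is a regular mapping cylinder neighborhood of $Z$.

Take a path in $D_{k,l}$ joining the two preimages of the tip. Its image under $\pi$ is a loop $\omega_{k,l}$ in $V_{k,l}$, based at the tip, of class $\pm m_k$. This loop is a uniform limit of paths in $\R^3\setminus Z$.

\begin{prop}
There is no homeomorphism $h$ of $\R^3$ for which $h(Z)$ has a rectifiable cylinder structure.
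\end{prop}

\begin{proof}
Suppose that $e\colon N\times[0,1]\to\R^3$ is one. We keep the same names for the images under $h$ of the objects above. As $N$ is compact, all rays have length at most some $\Lambda$. Choose $\epsilon<|p-q|/3$ so that the closed ball $\overline B(p,2\epsilon)$ misses $e(N\times[1/2,1])$. Fix $k>2\Lambda/\epsilon$ so large that $T_{k,1}\subset B(p,\epsilon)$ and $T_{k,n_k}$ misses $\overline B(p,2\epsilon)$. We drop the index $k$ from $T$, $V$ and $\omega$.

Let $O_l$ be the preimage of $V_l$ under $r\colon Z\cup e(N\times[0,1))\to Z$. The sets $O_l$ are open and disjoint, and $O_l$ deformation retracts onto $V_l$. So $H_1(O_l)=\mathbb Z$, and loops $c\subset O_l$ and $c'\subset O_{l+1}$ have linking number
\begin{equation}\label{eq:link}
\operatorname{lk}(c,c')=\pm[c]\,[c'].
\end{equation}

Approximate $\omega_l$ by paths $e(x_j(s),t_j(s))$, $s\in[0,1]$, in the complement of $Z$. By continuity of $r$, the paths $e(x_j(s),0)$ also converge to $\omega_l$. After passing to a subsequence, $x_j(0)$ and $x_j(1)$ converge to points of $N$ whose rays end at the tip. For large $j$, extend $x_j$ to these points by short paths. We obtain a path $x(s)$ in $N$ such that $e(x(s),0)$ is a loop in $V_l$ of class $\pm m_k$. This loop is homotopic in $O_l$ to the loop $L_l$ formed by the two ray segments $e_{x(0)}|_{[0,1/2]}$ and $e_{x(1)}|_{[0,1/2]}$ and the path $e(x(s),1/2)$.

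The parts of $L_1,\dots,L_{n_k}$ in $\overline B(p,2\epsilon)$ lie on $2n_k$ ray segments, of total length at most $2n_k\Lambda$. By the coarea inequality and Sard's theorem, some round sphere $S$ about $p$, with radius in $(\epsilon,2\epsilon)$, misses their tips and meets these segments transversely, at most $2n_k\Lambda/\epsilon<m_k$ times in total. Consider the exact sequence
\[
H_1(O_l\setminus S)\longrightarrow H_1(O_l)\longrightarrow H_1(O_l,O_l\setminus S)\cong H_0(O_l\cap S).
\]
The second map records the intersection numbers with the components of $O_l\cap S$. For $L_l$ these numbers are divisible by $m_k$ and smaller than $m_k$ in absolute value, so they vanish. Since $H_0$ is torsion free, the second map is zero. Hence $O_l\setminus S$ contains a loop $c_l$ with $[c_l]\neq0$.

We may take $c_1\subset V_1$, which lies inside $S$, and $c_{n_k}\subset V_{n_k}$, which lies outside. Then two consecutive loops $c_l$ and $c_{l+1}$ lie on opposite sides of $S$. Their linking number is zero, contradicting \eqref{eq:link}.
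\end{proof}

\subsection{Dimensions four and five}
Let $Z\subset M$ be a closed connected topological $(n-1)$-manifold with a bicollar. A closed bicollar is a mapping cylinder neighborhood. Suppose that $h(Z)$ has a smooth cylinder structure $e$, with base $N$. The sets $e(N\times(0,s))$ and $h(Z\times((-s,s)\setminus\{0\}))$ form two mutually cofinal systems of deleted neighborhoods of $h(Z)$. Within each system the inclusions are homotopy equivalences. Therefore
\begin{equation}\label{eq:N}
\text{$N$ is a closed smooth manifold homotopy equivalent to $Z\sqcup Z$.}
\end{equation}

For $n=4$, let $Z$ be the Poincar\'e homology sphere. By Freedman \cite{Fr}, it bounds a compact contractible topological $4$-manifold, whose double is homeomorphic to $M=S^4$. Remove $e(N\times(0,1/2))$ from one component of $S^4\setminus h(Z)$. What remains is a compact contractible smooth manifold, bounded by a component of $N$. By \eqref{eq:N} and Perelman's elliptization theorem \cite{MT}, that component is the Poincar\'e sphere. This is impossible, since its Rokhlin invariant is nonzero.

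For $n=5$, let $X$ be Freedman's closed simply connected $4$-manifold with intersection form $E_8\oplus E_8$. Its Kirby--Siebenmann invariant vanishes, so $M=X\times\R$ has a smooth structure \cite{KS}. Let $Z=X\times\{0\}$. By \eqref{eq:N}, a component of $N$ would be a closed simply connected smooth $4$-manifold with form $E_8\oplus E_8$, contrary to Donaldson's theorem \cite{Do}. This completes the proof of Theorem~\ref{T:B}.\qed

\subsection*{Further observations}
We do not know whether the five-dimensional example can be placed in $\R^5$, nor whether Theorem~\ref{T:short}, with its stronger hypothesis of a smooth cylinder structure, holds for $n=4$.

Cibotaru and Galaz-Garc\'ia \cite{CG} asked whether a wild $2$-sphere can be the zero locus of a nonnegative $C^2$ function on $S^3$ with no critical points in a deleted neighborhood of the sphere. They expected a negative answer, but it can. Fox and Artin \cite[\S3]{FA} constructed a wild sphere $Z\subset S^3$ whose two complementary domains are open $3$-cells, and hence diffeomorphic to $\R^3$. Put $v=(1+|x|^2)^{-1}$ on each of them and $v=0$ on $Z$. Lemma~\ref{L:flat} gives a smooth function $\sigma\circ v$ with zero locus $Z$ and exactly two critical points off $Z$. So the absence of nearby critical points does not exclude wild spheres; the bound on lengths given by \eqref{eq:KL} is essential.

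\end{document}
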